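\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec
\def\r{\mathbb R}
\def\L{{\mathbb L}}
\def\d{\partial}
\def\f{\varphi}
\def\fr{\frac}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\lie{{\pounds}_{\xi}}
\def\P{\noindent{\bf Proof :} \hspace{3mm}}
\def\N{\hfill \raisebox{1mm}{\framebox{\rule{0mm}{1mm}}}\par\medskip}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[Classification and existence of causal preserving vector fields]
{Classification and local existence of causal preserving vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector field on a Lorentzian manifold of dimension $n\geq 3$ is causal preserving if its forward flow keeps future-directed causal vectors future directed and causal. Garc\'{\i}a-Parrado and Senovilla classified these fields by the number $m$ of independent null directions which remain null, and gave differential conditions for each $m$. We show that those conditions are sufficient but not necessary, and we replace them by a finite criterion which assumes neither analyticity nor the constancy of $m$. On an open dense set, a null vector which does not remain null leaves the null cone at an odd order not exceeding $2(n-m)-1$, and this bound is sharp. We determine all the {\em types}, that is, all the patterns in which the null directions can leave the cone. There are fifteen in four dimensions, five of which were covered by the earlier conditions. We then decide, in every dimension, which types are available on an arbitrary spacetime. Each type either occurs around every point of every analytic spacetime or is excluded by all the metrics of an open dense set, and we give the two classes explicitly. Six of the fifteen four-dimensional types belong to the first.
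\end{abstract}

\section{Introduction}
The symmetries most often used in General Relativity, such as isometries and conformal motions, are defined by overdetermined equations, and a generic spacetime has none of them, even locally \cite{KIDS}. Causal symmetries are of a different nature. They are only asked to carry the future cone into the future cone, so they form a monoid rather than a group, and their generators, the {\em causal preserving vector fields} (CPVFs), obey an inequality. Some null vectors may nevertheless remain null under the flow. These are the {\em canonical null directions}, and their number $m$ measures how much of a conformal motion is left. Two questions arise: how the null directions leave the cone or stay on it, and which behaviours can be found on a given spacetime. We answer both.

The general study of CPVFs is due to Garc\'{\i}a-Parrado and Senovilla \cite{GS} (see also their review \cite{REVIEW}), the timelike case having been treated by Harris and Low \cite{HL}. The main result of \cite{GS} is a set of differential conditions for a CPVF with a constant number $m$ of canonical null directions. They are shown there to be sufficient, and stated to be necessary for analytic metrics. The necessity relies on the claim that a null vector $k$ is canonical as soon as $(\lie g)(k,k)=0$. Harris and Low had noticed that this can fail along a hypersurface. We will see that it can fail everywhere, already for linear vector fields in Minkowski spacetime, so that most kinds of CPVF lie outside the existing classification.

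Several ingredients of the correct theory are known in other subjects. The inequality which expresses the invariance of a quadratic cone was found for linear systems in \cite{STERN} and for flows in \cite{AS}, and we claim no novelty for it (proposition \ref{criterion}). Our nested subspaces are those of the observability test for time-dependent linear systems \cite{SM}. For constant dissipative systems in Euclidean space, such a test governs a short-time decay of odd order \cite{AAC}. Closest to our bound on the order is the theorem of Aubrun and Bai \cite{AB}: if a linear map preserves the Lorentz cone of $\r^n$ and one of its powers sends every null vector to the interior, then so does its $n$th power, and $n$ is optimal. As far as we know, neither the list of possible behaviours nor the existence problem on a curved background has been considered before.

Our main results are the following.
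\begin{enumerate}
\item For smooth metrics we give a finite criterion for the canonical null directions (theorem \ref{finite}), the complete list of types of CPVF (theorem \ref{types}), and the sharp bound $2(n-m)-1$ for the order at which the other null directions become timelike (corollary \ref{order}). These hold on an open dense set, a restriction which cannot be removed.
\item We determine exactly which types exist locally on all analytic spacetimes, and prove that the others are absent from a generic spacetime (theorem \ref{existence}). In particular, nonzero CPVFs for which $\lie g$ vanishes on exactly $d\geq 2$ independent null directions exist on all analytic spacetimes if and only if $d(d+1)/2\leq n+1$. The proof of this part adapts Janet's method for isometric embeddings \cite{JANET,CARTAN}.
\end{enumerate}

Section \ref{basic} defines the type of a CPVF and presents the first examples. The classification is carried out in section \ref{classification} and the existence problem is solved in section \ref{local}. Some conclusions follow, and an algebraic lemma is proven in appendix A.

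\section{Causal preserving vector fields}
\label{basic}
Throughout, $(V,g)$ is a smooth time-oriented Lorentzian manifold of dimension $n\geq 3$ and signature $(+,-,\dots,-)$, and $(\L,\eta)$ is Minkowski spacetime. Null vectors are nonzero, angle brackets denote linear span, and $v^\flat=g(v,\cdot)$. For a subspace $N$ of a tangent space, $\chi(N)$ is the maximum number of independent null vectors in $N$. Thus $\chi(N)=\dim N$ if $N$ is timelike of dimension at least two, $\chi(N)=1$ if $g|_N$ is degenerate, and $\chi(N)=0$ otherwise.

Let $\xi$ be a smooth vector field with local flow $\f_s$; completeness is not required. It is a CPVF if, for $s\geq 0$, the push-forward $\f'_s$ preserves the set of future-directed causal vectors wherever it is defined. For $v\in T_x(V)$ we put
\be
f_v(s)=g(\f'_sv,\f'_sv),\quad\mbox{so that}\quad f_v^{(i)}(0)=(\lie^ig)(v,v).
\ee
We include the short proof of the following known result (compare \cite{STERN,AS,HL}).

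\begin{prop}
The following are equivalent:
\begin{enumerate}
\item $\xi$ is a CPVF;
\item $(\lie g)(k,k)\geq 0$ for every null vector $k$;
\item the eigenvalues of $\lie g$ with respect to $g$ are real and, if $\alpha$ is the largest one,
\be
\lie g=\alpha g+B\quad\mbox{with $B$ positive semidefinite.}
\label{B}
\ee
\end{enumerate}
\label{criterion}
\end{prop}
\P Differentiating $f_k$ at $s=0$ shows that (i) implies (ii), and lemma \ref{finsler} shows that (ii) implies (iii). Under (iii) the function $\alpha$ is continuous and
\be
f_v'(s)=\alpha(\f_s(x))f_v(s)+b_v(s),\qquad b_v(s)=(\f_s^*B)(v,v)\geq 0.
\label{ode}
\ee
Hence $f_v(0)\geq 0$ gives $f_v(s)\geq 0$ for $s\geq0$. The time orientation is kept by continuity.\N

If $k$ is null, (\ref{ode}) gives $sf_k(s)\geq 0$. The order of vanishing of $f_k$ at $s=0$, which we call the {\em order} of $k$, is therefore odd or infinite.

\begin{defi}
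Let $\xi$ be a CPVF and $x\in V$. For $j\geq -1$, let $\mu_j$ be the set of null vectors at $x$ of order greater than $2j+1$, and let $m_j=\dim\langle\mu_j\rangle$. The {\em type} of $\xi$ at $x$ is the sequence $(m_{-1},m_0,m_1,\dots)$, where $m_{-1}=n$. A null vector $k$ is {\em canonical} if $f_k$ vanishes near $s=0$. The canonical null vectors form a set $\mu_\xi$, and $m=\dim\langle\mu_\xi\rangle$.
\end{defi}
All these notions are conformally invariant. For analytic $g$ and $\xi$, a canonical null vector stays null along the whole orbit, as in \cite{GS}.

The simplest CPVFs are the affine vector fields of Minkowski spacetime,
\be
\xi=c+Ax,\qquad A=K+\fr12\eta^{-1}B,
\label{linear}
\ee
where $c$ is a constant vector, $K$ is antisymmetric with respect to $\eta$, and $B$ is a constant positive semidefinite form. Here $\lie\eta=B$ and $f_v'(s)=B(e^{sA}v,e^{sA}v)$. This is $O(s^{2j+1})$ exactly when $A^iv\in\ker B$ for $0\leq i\leq j$. As $A=K$ on $\ker B$, we find that at every point $\mu_j$ consists of the null vectors orthogonal to
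\be
W_j=W_0+KW_0+\dots+K^jW_0,\qquad W_0=(\ker B)^\perp .
\label{krylov}
\ee
Any subspace can be taken as $W_0$.

\medskip
\noindent
{\bf Example 1.} For $\eta=dt^2-dx^2-dy^2-dz^2$ consider
$$
\xi=z\,\d_t+(z-y)\,\d_x+x\,\d_y+(t-x-z)\,\d_z .
$$
Then $\lie\eta=2dz^2$, so $m_0=3$ everywhere. Tangent vectors are transported by the linear system $t'=z$, $x'=z-y$, $y'=x$, $z'=t-x-z$. If $z\equiv0$ the solution is trivial, and hence $m=0$. For $k=\d_t+\d_x$ one finds $z=s^3/6+O(s^4)$, so that $f_k(s)=s^7/126+O(s^8)$. Similarly, $\xi=-z\,\d_y+(y-z)\,\d_z$ has $\lie\eta=2dz^2$ and $m_0=3$, but its only canonical null directions are $\d_t\pm\d_x$.

\medskip
Both fields are complete and analytic, with $m$ constant. They contradict proposition 4.1 of \cite{GS}, which asserts that $\mu_\xi=\mu_0$. Its proof integrates a relation $\lie k\propto k$ which has only been obtained at one point. The second field also shows that the strict inequality $\beta>0$ in theorem 4.1 of \cite{GS} is not necessary, since that inequality forces $\mu_\xi=\mu_0$. The sufficiency result of \cite{GS} (theorem 4.3) is not affected.

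\section{Infinitesimal theory}
\label{classification}
Let $\xi$ be a CPVF and let $\alpha$, $B$ be as in (\ref{B}). In this section a dot over a vector field means $\lie$. Wherever $\alpha$ is smooth we define
$$
N_{-1}=T(V),\qquad N_j=\ker B\cap\ker\lie B\cap\dots\cap\ker\lie^jB\quad(j\geq 0),
$$
and $r_j=\dim N_{j-1}-\dim N_j$.

\begin{defi}
A point is {\em regular} if it has a neighbourhood on which $\alpha$ is smooth and, for $0\leq j\leq n$, both $\dim N_j$ and the rank of $g|_{N_j}$ are constant.
\end{defi}
The regular points form an open dense set. Indeed, the multiplicity of $\alpha$ as a root of the characteristic polynomial is upper semicontinuous, hence locally constant on an open dense set. There $\alpha$ is a simple root of a derivative of that polynomial, and so it is smooth. The same semicontinuity argument then applies to the finitely many dimensions and ranks. Near a regular point the $N_j$, $j\leq n$, are smooth subbundles of constant signature.

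\begin{lem}
Near a regular point the following hold.
\begin{enumerate}
\item If $v$ is a section of $N_j$, $j\geq 0$, then $\dot v\in N_{j-1}$. At any given point, $v\in N_{j+1}$ if and only if $\dot v\in N_j$.
\item $r_0\geq r_1\geq r_2\geq\dots$
\item If $N_{j+1}=N_j$, then $N_j$ is invariant under the flow and $N_i=N_j$ for all $i\geq j$. This is always the case for $j=n-1$.
\end{enumerate}
\label{flag}
\end{lem}
\P Let first $j<n$. Differentiating $(\lie^iB)(v,\cdot)=0$ we get
\be
(\lie^{i+1}B)(v,\cdot)=-(\lie^iB)(\dot v,\cdot),\qquad 0\leq i\leq j,
\label{leibniz}
\ee
which is (i). Thus $v\mapsto\dot v$ induces a bundle map $N_j\to N_{j-1}/N_j$ with kernel $N_{j+1}$, and $r_{j+1}\leq r_j$. If $N_{j+1}=N_j$, then $\lie$ preserves the sections of $N_j$. Hence $N_j$ is invariant, and by induction on $i$ in (\ref{leibniz}) every $\lie^iB$ annihilates it. (For $j=-1$ this case is just $B=0$.) Finally $r_0+\dots+r_n\leq n$ forces $r_n=0$. This proves (iii), which makes (i) and (ii) trivial for $j\geq n$.\N

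\begin{theo}
Let $\xi$ be a smooth CPVF. At a regular point, $\mu_j$ is the set of null vectors in $N_j$, and $\mu_\xi=\mu_{n-1}$. Therefore $m_j=\chi(N_j)$ and
$$
m=\chi\left(\ker B\cap\ker\lie B\cap\dots\cap\ker\lie^{n-1}B\right).
$$
A canonical null vector remains null for as long as its orbit stays in the regular set.
\label{finite}
\end{theo}
\P As $B$ is positive semidefinite of constant rank, locally $B=\sum_I\theta^I\otimes\theta^I$ with smooth independent 1-forms $\theta^I$. Then $b_v(s)=\sum_I[(\f_s^*\theta^I)(v)]^2$, which is $O(s^{2j+1})$ if and only if $(\lie^i\theta^I)(v)=0$ for all $I$ and all $i\leq j$. If these equalities hold for the orders below $i$, the Leibniz rule gives
$$
(\lie^iB)(v,\cdot)=\sum_I(\lie^i\theta^I)(v)\,\theta^I .
$$
By induction, $b_v=O(s^{2j+1})$ if and only if $v\in N_j$. For null $k$, equation (\ref{ode}) shows that the order of $f_k$ exceeds that of $b_k$ by one, and the first claim follows. If $k\in N_{n-1}$, lemma \ref{flag} shows that $\f_s'k$ stays in $N_{n-1}\subset\ker B$ while the orbit is regular. Then $b_k$, and with it $f_k$, vanishes. The inclusion $\mu_\xi\subset\mu_{n-1}$ is obvious.\N

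\noindent
{\bf Remark.} Since $\langle\mu_\xi\rangle$ is invariant and annihilated by $B$, its orthogonal complement is invariant too. For $m\geq2$ this is the equation $\lie S^a{}_b=0$ of \cite{GS}, where $S$ is the reflection which fixes $\langle\mu_\xi\rangle$. For $m=1$ it is their equation $\lie k^\flat\propto k^\flat$. These invariance properties thus hold in general. What has to be changed is the rule which determines $\mu_\xi$.

\medskip
We can now list the types. A {\em head} is a sequence
$$
n=m_{-1}>m_0>\dots>m_{p-1}=q\geq 2,\qquad p\geq 0,
$$
whose {\em drops} $m_{j-1}-m_j$, $0\leq j<p$, are nonincreasing in $j$. We write a type as a head followed by a vertical line and a tail. A bar over a number means that it is repeated indefinitely.

\begin{theo}
The type of a CPVF at a regular point consists of a head followed by one of these tails:
\begin{itemize}
\item[(a)] $\bar q$;
\item[(b)] $\bar 0$;
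\item[(c)] $\bar 1$;
\item[(d)] $1,1,\bar 0$, provided that $q\geq 3$;
\item[(e)] $1,\bar 0$, provided that $q\geq 3$ and no drop of the head equals $1$.
\end{itemize}
Conversely, each of these sequences is the type, at every point, of a linear CPVF of Minkowski spacetime.
\label{types}
\end{theo}
\P We work on a connected set of regular points, where the $m_j$ are constant. Let $p\geq 0$ be the first index such that $m_p\leq 1$ or $m_p=m_{p-1}$. For $j<p$ the space $N_j$ is timelike of dimension $m_j$. The drops are then $r_0,\dots,r_{p-1}$, and by lemma \ref{flag} we have a head. If $m_p=q$ then $N_p=N_{p-1}$ and the tail is (a). If $m_p=0$ it is (b).

Suppose that $m_p=1$. Then $N_p$ is degenerate. Let the null vector field $k$ span its radical, so that $N_p\subset k^\perp$. For $j\geq p$ we have $m_j=1$ if $k\in N_j$, and $m_j=0$ otherwise. Differentiating $g(k,k)=0$ twice and using $(\lie g)(k,\cdot)=\alpha k^\flat$ we obtain
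\be
g(k,\dot k)=0,\qquad g(\dot k,\dot k)=-g(k,\ddot k).
\label{null}
\ee
If $m_{p+2}=1$, lemma \ref{flag} gives $\ddot k\in N_p$. Then (\ref{null}) says that $\dot k$ has zero norm and is orthogonal to $k$, whence $\dot k\propto k$. Whenever $\dot k\propto k$ holds throughout, the same lemma puts $k$ in every $N_j$, and the tail is (c).

In the remaining case $m_{p+2}=0$, and $k,\dot k$ are independent at some point. There the timelike space $N_{p-1}$ contains the degenerate plane $\langle k,\dot k\rangle$, so $q\geq 3$. If $m_{p+1}=1$ we have (d). If $m_{p+1}=0$ then $\dot k\notin N_p$, and both inclusions in $N_p\subset N_{p-1}\cap k^\perp\subset N_{p-1}$ are strict. Hence $r_p\geq 2$, every earlier drop is at least $2$, and we have (e).

For the converse we use the staircase construction of linear systems theory. Given a head, split $\L$ orthogonally as $E_0\oplus\dots\oplus E_{p-1}\oplus L$, where $E_j$ is spacelike of dimension $m_{j-1}-m_j$ and $L$ is timelike of dimension $q$. Choose a subspace $E_p\subset L$ and an antisymmetric endomorphism $K_L$ of $L$ as follows, $k\in L$ being null:
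\begin{itemize}
\item[(a)] $E_p=0$ and $K_L=0$;
\item[(b)] $E_p$ is a timelike line and $K_L=0$;
\item[(c)] $E_p=\langle k\rangle$ and $K_L=0$;
\item[(d)] $E_p=\langle k\rangle$, with $K_Lk$ independent of $k$;
\item[(e)] $E_p=\langle k,K_Lk\rangle$, with $K_Lk$ independent of $k$.
\end{itemize}
The last two choices are possible because $q\geq3$. The hypotheses give $\dim E_{j+1}\leq\dim E_j$ for $0\leq j<p$. So there is an endomorphism $D$ which vanishes on $L$ and maps $E_j$ onto $E_{j+1}$ for these $j$. Let $D^*$ be its adjoint, and take $K=D-D^*+K_L$ and $W_0=E_0$ in (\ref{krylov}). Then $W_j=E_0\oplus\dots\oplus E_j$ for $j\leq p$, which yields the prescribed head, and
$$
W_{p+i}=E_0\oplus\dots\oplus E_{p-1}\oplus(E_p+K_LE_p+\dots+K_L^iE_p).
$$
The tails (a), (b) and (c) are now evident. In (d) and (e), the only null direction of $L$ orthogonal to $k$ is $k$ itself. It is orthogonal to $K_Lk$ but not to $K_L^2k$, since $\eta(k,K_L^2k)=-\eta(K_Lk,K_Lk)>0$. This gives the stated tails.\N

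\begin{coro}
At a regular point with $m<n$, every null vector which is not canonical has order at most $2(n-m)-1$. For each $m<n$ exactly one type attains this bound, namely
$$
(n,n-1,\dots,m\,|\,\bar m),\qquad (n,n-1,\dots,2\,|\,\bar 1),\qquad (n,n-1,\dots,3\,|\,1,1,\bar 0)
$$
for $m\geq 2$, $m=1$ and $m=0$, respectively.
\label{order}
\end{coro}
\P The largest finite order is $2j_*+1$, where $j_*$ is the first index with $m_{j_*}=m$. In the cases (a) to (e) we have $j_*=p-1,\ p,\ p,\ p+2,\ p+1$, respectively. It remains to use $p\leq n-q$, with equality only if all the drops equal $1$.\N

\noindent
{\bf Remarks.}
\begin{enumerate}
\item The heads ending in $q$ correspond to the partitions of $n-q$. There are $8$, $15$ and $27$ types for $n=3$, $4$ and $5$. The conditions of \cite{GS} describe the $n+1$ types with $m_0=m$. The four-dimensional list is shown in table \ref{four}.
\item Nothing of the kind holds at the points which are not regular. Given any nonincreasing sequence of integers $n\geq m_0\geq m_1\geq\dots\geq0$, choose nested subspaces $Y_0\supset Y_1\supset\dots$ of $\L$ with $\chi(Y_j)=m_j$. Choose also independent constant 1-forms $\theta^I$ and integers $j_I\geq0$ so that $Y_j$ is the common kernel of the $\theta^I$ with $j_I\leq j$. Near $t=0$, the field $\d_t$ is a CPVF of the analytic metric $\eta+\sum_It^{2j_I+1}\theta^I\otimes\theta^I$, and on $t=0$ its type is the given sequence.
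\end{enumerate}

\begin{table}[h]
\caption{The fifteen types for $n=4$, with the largest finite order of a null vector. A dash marks a combination which cannot occur. An asterisk marks the universal types of section \ref{local}.}
\label{four}
\begin{center}
\begin{tabular}{|l|ccccc|}
\hline
head $\backslash$ tail & $\bar q$ & $\bar 0$ & $\bar 1$ & $1,1,\bar 0$ & $1,\bar 0$\\ \hline
$4$ & conformal & $1^*$ & $1^*$ & $5^*$ & $3^*$\\
$4,2$ & $1$ & $3^*$ & $3^*$ & -- & --\\
$4,3$ & $1$ & $3$ & $3$ & $7$ & --\\
$4,3,2$ & $3$ & $5$ & $5$ & -- & --\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Local existence}
\label{local}
All the types occur in flat spacetime. We now find those which survive in the presence of arbitrary curvature.

\begin{defi}
The {\em universal types} are
$$
(n\,|\,\bar 0),\quad (n\,|\,1,\bar 0),\quad (n\,|\,\bar 1),\quad (n\,|\,1,1,\bar 0),\quad (n,2\,|\,\bar 1),
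$$
together with the types $(n,d\,|\,\bar 0)$ such that $d\geq 2$ and $d(d+1)/2\leq n+1$.
\end{defi}

\begin{theo}
Let $n\geq 3$.
\begin{enumerate}
\item If $g$ is analytic then, for each universal type, every point has a neighbourhood carrying an analytic CPVF which is of that type at all its regular points.
\item There is a set of smooth Lorentzian metrics on $V$, open and dense in the Whitney $C^\infty$ topology, with the following property. Every CPVF defined on an open subset of $V$ is of universal type at each regular point where it does not vanish.
\end{enumerate}
\label{existence}
\end{theo}
Part (ii) is proposition \ref{generic}, and part (i) follows from propositions \ref{five} and \ref{janet}.

\subsection{The types which are not universal}
\begin{prop}
For $l$ large enough there is a closed semialgebraic set $Z$ of $l$-jets of Lorentzian metrics at $0\in\r^n$, invariant under coordinate changes and of codimension greater than $n$, with the following property. If a local CPVF of $g$ is nonzero and not of universal type at a regular point, then the $l$-jet of $g$ belongs to $Z$ at some point. Consequently part (ii) of theorem \ref{existence} holds.
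\label{generic}
\end{prop}
\P Put $d=m_0$ and $r=n-d$. By theorem \ref{types} we have $d\geq 2$, so $N_0$ is timelike of dimension $d$. In coordinates with $\xi=\d_s$ the metric satisfies $\d_sg=\alpha g+B$. It is therefore fixed by data on $s=0$, the function $\alpha$, the $r(r+1)/2$ components of $B$ on $T(V)/N_0$, and a number $\nu$ of functions which determine $N_0$. Adding $n$ functions for a change of coordinates, we obtain $n(n+1)/2-\Delta$ functions of $n$ variables, where
$$
\Delta=\fr{d(d+1)}{2}+dr-\nu-n-1 .
$$
We claim that $\Delta>0$ on some nonempty open set. A type which is not universal falls in one of three cases.

If $d(d+1)/2>n+1$, we use $\nu=dr$, the dimension of the Grassmannian, and $\Delta>0$.

If $d=m_1=2$, then $N_0$ is independent of $s$ by lemma \ref{flag}. So $\nu=0$ and $\Delta=n-2$.

If $d\geq 3$ and $m_1\geq 1$, take a null section $k$ of $N_1$. Then $\lie k\in N_0\cap k^\perp$. On a smaller open set, $\lie k$ is proportional to $k$ either everywhere or nowhere. In the first case the direction of $k$ is part of the data on $s=0$, and $N_0$ contains it. Hence $\nu=(d-1)r$ and $\Delta=(d+1)(d-2)/2$. In the second case the direction of $k$ evolves, jointly with $g$, by an ordinary differential equation in $s$. This involves $n-2$ functions, the components of $\lie k$ in $k^\perp/\langle k\rangle$, and $N_0$ must contain $k$ and $\lie k$. Hence $\nu=n-2+(d-2)r$ and $\Delta=(d-1)(d-2)/2$. The claim is proven.

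Each of these parametrizations can be written in finitely many rational charts. So the $l$-jet of $g$ at a point of the open set, in any coordinates, is a rational function of the $l$-jets of the above functions, the $(l+1)$-jet of the coordinate change, and the $l$-jets of a fixed number of functions of $n-1$ variables. Let $Z$ be the closure of the union of the images of all these rational maps. It is invariant under coordinate changes. By the standard properties of semialgebraic sets \cite{BCR}, it is a finite union of submanifolds of dimension at most
$$
\left(\fr{n(n+1)}{2}-1\right)\fr{l^n}{n!}+O(l^{n-1}).
$$
The space of $l$-jets of metrics has dimension $\fr{n(n+1)}{2}\,\fr{l^n}{n!}+O(l^{n-1})$, so the codimension of $Z$ exceeds $n$ for large $l$. Thom's transversality theorem \cite{GG} says that the sections whose jets miss a closed countable union of submanifolds of codimension greater than $n$ form an open dense set. This gives the last assertion.\N

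A polynomial metric whose jet at the origin lies outside $Z$ has, near the origin, only nonzero CPVFs of universal type. The list in part (i) of theorem \ref{existence} therefore cannot be enlarged.

\subsection{Five universal types}
\begin{prop}
Part (i) of theorem \ref{existence} holds for the types $(n\,|\,\bar 0)$, $(n\,|\,1,\bar 0)$, $(n\,|\,\bar 1)$, $(n\,|\,1,1,\bar 0)$ and $(n,2\,|\,\bar 1)$.
\label{five}
\end{prop}
\P Take normal coordinates $x$ with time coordinate $t$. For $\xi=t\d_t$ we have $\lie g=2dt^2$ at the origin. So $\lie g$ is positive on the null vectors nearby, and the type is $(n\,|\,\bar 0)$.

For the other four types we deform a flat model $\xi^0=\d_t+Ax$ of the form (\ref{linear}), with $\ker B=N$. Let $k$ and $\ell$ be independent null vectors. The models are
\begin{center}
\begin{tabular}{lll}
$(n\,|\,1,\bar 0)$: & $N=\langle k\rangle$, & $Kk\notin N$;\\
$(n\,|\,\bar 1)$: & $N=\langle k\rangle$, & $K=0$;\\
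$(n\,|\,1,1,\bar 0)$: & $N=\langle k,Kk\rangle$, & $Kk\notin\langle k\rangle$;\\
$(n,2\,|\,\bar 1)$: & $N=\langle k,\ell\rangle$, & $Kk=0$, $K\ell\notin N$.
\end{tabular}
\end{center}
Replace $g_{ab}(x)$ by $g_{ab}(\epsilon x)$, which amounts to a dilation and a constant rescaling. It is enough to treat one small $\epsilon>0$. We identify the tangent spaces with $\L$ by an orthonormal frame which is analytic in $(\epsilon,x)$ and equals the coordinate frame for $\epsilon=0$.

Consider the forms $T=\alpha\eta+B$, where $B$ is positive semidefinite and its kernel $N$ is of the same kind as in the model: a null line, a degenerate plane or a timelike plane. Let $k\in N$ be the null vector with $k^0=1$ close to that of the model. We let $(\alpha,B)$ vary near the values of the model. The map $(\alpha,B)\mapsto T$ is an immersion. Indeed, if $\delta T=0$, differentiating $B(k,\cdot)=0$ gives $B(\delta k,\cdot)=\delta\alpha\,k^\flat$. Hence $B(\delta k,\delta k)=0$, so that $\delta k\in N$, $\delta\alpha=0$ and $\delta B=0$. These forms thus make up an analytic submanifold $\Sigma$, on which $k$ and $N$ are analytic functions of $T$. Counting parameters, its codimension is $1$, $3$ or $2$, respectively. Write $\Sigma$ as $P(T)=0$ with $P$ a submersion, and extend $k$ and $N$ to a neighbourhood by an analytic retraction onto $\Sigma$.

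The space $Q=k^\perp/(N\cap k^\perp)$ has dimension $n-2$, $n-3$ or $n-2$, respectively. At the model define the linear map
$$
\Lambda(v)=\left(dP(\delta T),\ dk(\delta T)\ \mbox{mod}\ N\cap k^\perp\right),\qquad \delta T=dt\otimes v^\flat+v^\flat\otimes dt .
$$
Its target has dimension $n-1$ if $N$ is a line and $n$ if $N$ is a plane. We claim that it is onto. If $\Lambda(v)=0$, then $\delta T=\delta\alpha\,\eta+\delta B$ is tangent to $\Sigma$ and $\delta k\in N$. So $\delta B(k,\cdot)=-B(\delta k,\cdot)=0$, that is,
$$
v^\flat+\eta(v,k)\,dt=\delta\alpha\,k^\flat .
$$
Evaluating on $k$ gives $\eta(v,k)=0$, and hence $v=\delta\alpha\,k$. This settles the case of a line. If $N$ is a plane, take $0\neq w\in N$ with $dt(w)=0$. As $\delta B$ vanishes on $N\times N$, we get $0=\delta T(w,w)=\delta\alpha\,\eta(w,w)$. Since $w$ is spacelike, $v=0$. The claim follows.

Now put $T=\lie g$, so that $k$ and $N$ become functions of the 1-jet of $\xi$. Let $\Psi$ be the class in $Q$ of the projection of $[\xi,k]$ onto $k^\perp$ along the timelike vector of the frame. When $P(T)=0$ the bracket $[\xi,k]$ is already orthogonal to $k$, and then $\Psi=0$ means $[\xi,k]\in N$. Consider the second-order system
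\be
\d_t[P(T)]=0,\qquad \Psi=0,
\label{system}
\ee
where the second equation is omitted for the type $(n\,|\,1,\bar 0)$. For $\epsilon=0$ it is solved by $\xi^0$. It is affine in $\d_t^2\xi$, and adding $v$ to $\d_t^2\xi$ adds $dt\otimes v^\flat+v^\flat\otimes dt$ to $\d_tT$. As $\xi^0(0)=\d_t$, the coefficient of $\d_t^2\xi$ at the model is $\Lambda$, or its first component. This is onto, so we can solve (\ref{system}) for $\d_t^2\xi$, setting to zero its component along the kernel.

On $t=0$ we prescribe $\xi=\xi^0$. There we solve $P(T)=0$ for $\d_t\xi$ by the implicit function theorem, in such a way that $\d_t\xi=\d_t\xi^0$ when $\epsilon=0$. The Cauchy--Kovalevskaya theorem provides an analytic solution of (\ref{system}), and it has $P(T)=0$. It is therefore a CPVF. Its kernel $N_0$ is $N$, because the multiplier $\alpha$ is unique when $B$ has a null vector in its kernel.

The 2-jet of $\xi$ at the origin tends to that of $\xi^0$ as $\epsilon\to0$. Hence the open conditions of the models persist near the origin for small $\epsilon$. They are $[\xi,k]\notin N$ in the first case, $[\xi,k]\notin\langle k\rangle$ in the third, and $[\xi,\ell]\notin N$ in the fourth, where $\ell$ is the second null direction of $N$. By lemma \ref{flag}, $(m_0,m_1)$ equals $(1,0)$, $(1,1)$, $(1,1)$ and $(2,1)$ in the four cases. The direction of $k$ is invariant in the second case and not in the third. Theorem \ref{types} now gives the stated types.\N

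\subsection{The types $(n,d\,|\,\bar 0)$}
The previous method fails for $d\geq 3$. There are then $d(d+1)/2-1$ equations for $\xi$, whose symbol has rank at most $d$, so every hypersurface is characteristic. The same difficulty appears for isometric embeddings. As in \cite{JANET}, we overcome it by an induction on the dimension, using analogues of the Christoffel and Gauss identities.

\begin{prop}
Let $g$ be analytic, $d\geq 2$ and $d(d+1)/2\leq n+1$. Around every point there is an analytic CPVF with $m_0=d$ and $m_1=0$.
\label{janet}
\end{prop}
\P Put $r=n-d$. The hypothesis reads
\be
r\geq\fr{d(d-1)}{2}-1,
\label{room}
\ee
and together with $n\geq3$ it implies $r\geq d-1$. Take normal coordinates $(z^1,\dots,z^d,y^1,\dots,y^r)$ with $\d/\d z^1$ timelike. The indices $i,j$ refer to $z$, the indices $I,J$ to $y$, and $a,b,c,e$ to all the coordinates. The unknowns are $\omega=\xi^\flat$ and a function $\alpha$, and we set
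$$
B_{ab}=\d_a\omega_b+\d_b\omega_a-2\Gamma^c_{ab}\omega_c-\alpha g_{ab}.
$$
We require $(\omega,\alpha)$ to have at the origin the same 1-jet as $(\omega^0,0)$, where
$$
\omega^0=\fr12\sum_{I=1}^ry^Idy^I+\sum_{i=2}^d\left(z^idy^{i-1}-y^{i-1}dz^i\right).
$$
Then $B=\sum_I(dy^I)^2$ at the origin. Nearby $(B_{IJ})$ is positive definite, and there are unique fields $X_i=\d_i-w_i^I\d_I$ with $B(X_i,\d_I)=0$. They satisfy $w^I_i(0)=0$. It suffices to solve
\be
F_{ij}\equiv B(X_i,X_j)=0,\qquad i,j\leq d.
\label{schur}
\ee
Indeed, $B$ is then positive semidefinite with the timelike kernel $\langle X_1,\dots,X_d\rangle$, so $\xi$ is a CPVF with $m_0=d$. The origin is a zero of $\xi$, and the functions $f_k$ there are those of the linear field given by $\omega^0$. For that field $W_1^\perp=\langle\d/\d z^1\rangle$, by (\ref{krylov}). Thus $\mu_1$ is empty at the origin, and by compactness of the set of null directions it is empty nearby.

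Let $M_p=\{z^{p+1}=\dots=z^d=0\}$. For $i,j\leq p$, the restrictions of $X_i$ and $F_{ij}$ to $M_p$ depend only on the restrictions of the functions $\omega_a$ and $\alpha$. We construct these functions on $M_p$, near the origin, by induction on $p=0,\dots,d$. They will have the prescribed 1-jet and the following properties:
\begin{itemize}
\item $\omega_i=\omega_i^0$ for $i>p$;
\item $F_{ij}=0$ for $i,j\leq p$;
\item if $p<d$ they are {\em free}, which means that the $r$ matrices $(\d_i\d_j\omega_I(0))_{i,j\leq p}$, together with $(\eta_{ij})_{i,j\leq p}$, span all symmetric $p\times p$ matrices.
\end{itemize}
On $M_0$ we take $(\omega^0,0)$. To pass from $M_{p-1}$ to $M_p$, put $t=z^p$ and $U=(\omega_1,\dots,\omega_p,\omega_I,\alpha)$. The values of $U$ on $M_{p-1}$ are those already constructed.

\smallskip
{\em Two identities.} The derivatives of the components of $X_i$ point along the $\d_I$, and $B(\d_I,X_j)=0$. Hence $X(F_{ij})=X^cX_i^aX_j^b\,\d_cB_{ab}$ for every vector field $X$. For $i\leq j<p$ define
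$$
C_{ij}=X_pF_{ij}-X_iF_{pj}-X_jF_{pi},\qquad G_{ij}=X_pC_{ij}+X_iX_jF_{pp}.
$$
Inserting the expression of $B$ we find
\begin{eqnarray}
C_{ij}&=&-2X_i^aX_j^bX_p^c\,\d_a\d_b\omega_c-X_p(\alpha)\,g(X_i,X_j)\nonumber\\
&&+X_i(\alpha)\,g(X_p,X_j)+X_j(\alpha)\,g(X_p,X_i)+R_{ij}.
\label{C}
\end{eqnarray}
Here $R_{ij}$ is of first order, and each of its terms has a factor $\Gamma$, $\omega$ or $\d g$, so it vanishes at the origin. Since $X_i$ and $X_j$ have no $\d_t$ component, $C_{ij}$ depends on $\d_tU$ but not on its derivatives. Moreover, the third derivatives in the two summands of $G_{ij}$ are $\mp2X_i^aX_j^bX_p^cX_p^e\,\d_a\d_b\d_e\omega_c$. They cancel, and so $G_{ij}$ is of second order.

\smallskip
{\em The initial velocity.} On $M_{p-1}$ we regard
\be
F_{pj}=0\quad(j\leq p),\qquad C_{ij}=0\quad(i\leq j<p)
\label{constraints}
\ee
as equations, free of derivatives, for $\d_tU$. Write $\d_tU(0)$ as its prescribed value plus $(v_1,\dots,v_p,v_I,a)$. Then $w_p^I(0)=v_I$. Also $\d_i\d_j\omega_p(0)=0$ for $i,j<p$, because $\omega_p=\omega_p^0$ on $M_{p-1}$. By (\ref{C}), the left-hand sides of (\ref{constraints}) vanish at the origin for the prescribed value, and their differential there is
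$$
\Lambda(v,a)=\Bigl(v_1,\dots,v_{p-1},\,2v_p,\ 2\sum_Iv_I\,\d_i\d_j\omega_I(0)-a\,\eta_{ij}\Bigr).
$$
This is onto by freeness on $M_{p-1}$. The implicit function theorem then solves (\ref{constraints}) analytically. The component of $\d_tU$ along $\ker\Lambda$ may be any analytic function with the prescribed value at the origin. In particular, we may add arbitrary elements of $\ker\Lambda$ to the derivatives $\d_j\d_tU(0)$, $j<p$.

\smallskip
{\em The evolution.} On $M_p$ we solve the second-order system
\be
X_pF_{pj}=0\quad(j\leq p),\qquad G_{ij}=0\quad(i\leq j<p).
\label{evolution}
\ee
The term $X_iX_jF_{pp}$ does not contain $\d_t^2U$, and the $\d_t$ component of $X_p$ is $1$. So (\ref{evolution}) is affine in $\d_t^2U$, and the coefficient is the Jacobian of (\ref{constraints}) with respect to $\d_tU$, which is $\Lambda$ at the origin. We set the component of $\d_t^2U$ along $\ker\Lambda$ equal to an arbitrary constant and apply the Cauchy--Kovalevskaya theorem. Since $X_p$ is transverse to $M_{p-1}$, equations (\ref{constraints}) and (\ref{evolution}) give $F_{pj}=0$ on $M_p$. Then $G_{ij}=X_pC_{ij}$, which gives $C_{ij}=0$. Finally $C_{ij}=X_pF_{ij}$, which gives $F_{ij}=0$.

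\smallskip
{\em Freeness for $p<d$.} For $p=1$ it is automatic, so let $p\geq 2$. For a symmetric $p\times p$ matrix $\sigma$ let $h(\sigma)\in\r^r$ have components $\sigma^{ij}\d_i\d_j\omega_I(0)$. Freeness says that $h$ is injective on the matrices with $\sigma^{ij}\eta_{ij}=0$, which we call traceless. We already know that $h$ is injective on the traceless $(p-1)\times(p-1)$ matrices. Let $Y$ be the Euclidean orthogonal complement of their image. By (\ref{room}) and $p<d$,
$$
\dim Y=r-\fr{p(p-1)}{2}+1\geq p .
$$
If $(v_I)\in Y$, the matrix $\sum_Iv_I\,\d_i\d_j\omega_I(0)$, $i,j<p$, is a multiple of $\eta_{ij}$. Hence $(v_I)$ is part of an element of $\ker\Lambda$. The choices left open in the two previous steps thus allow us to fix at will the components in $Y$ of the $p$ vectors
$$
\left(\d_j\d_p\omega_I(0)\right)_I\quad(j<p),\qquad \left(\d_p^2\omega_I(0)+\d_1^2\omega_I(0)\right)_I .
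$$
We take these components independent. The $p$ vectors are the images under $h$ of a basis of the traceless $p\times p$ matrices modulo the traceless $(p-1)\times(p-1)$ ones, so $h$ is injective as required.

This completes the induction, and for $p=d$ we obtain (\ref{schur}).\N

\noindent
{\bf Remark.} For a metric in the open dense set of theorem \ref{existence}, a nonzero CPVF has at most one canonical null direction at its regular points, and every other null vector has order $1$, $3$ or $5$. This is so in all dimensions, whereas the order reaches $2n-1$ in flat spacetime. The canonical null directions of a generic spacetime therefore come singly, and the case $m\geq2$ of \cite{GS} is confined to special metrics.

\section{Conclusions}
The first Lie derivative of the metric decides whether a vector field is causal preserving, but it does not decide which null directions are canonical. At a regular point these are fixed by the first $2n-1$ derivatives, and fewer do not suffice. The intermediate stages define the type of the field, and theorem \ref{types} lists all the possibilities.

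The types split into two classes with nothing in between. The universal ones are present on every analytic spacetime, so their local existence says nothing about the geometry. Each of the others imposes genuine differential conditions on the metric, as a conformal Killing vector does, and these are the ones which can serve to single out special spacetimes.

Two problems remain open. Our existence proof uses the Cauchy--Kovalevskaya theorem, and we do not know whether every universal type occurs on every smooth spacetime. It is also local, and it does not tell which spacetimes carry complete CPVFs of a given type.

\appendix
\section*{Appendix A: Tensors which are nonnegative on the null cone}
\setcounter{section}{1}
\def\thesection{\Alph{section}}
The following is a form of Finsler's lemma \cite{FINSLER}. We prove it in order to identify the multiplier with an eigenvalue.

\begin{lem}
Let $T$ be a symmetric bilinear form on a Lorentzian vector space, with $T(k,k)\geq0$ for every null $k$. Then the eigenvalues of $T$ with respect to $g$ are real, and $T-\alpha g$ is positive semidefinite when $\alpha$ is the largest of them.
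\label{finsler}
\end{lem}
\P Let $g(u,u)=1$ and $g(e,e)=-1$. The vector $u+\tau e$ is null for two values $\tau_+>0>\tau_-$, and $\tau_+\tau_-=-1$. Adding the two corresponding inequalities with the weights $-\tau_-$ and $\tau_+$ gives $T(u,u)+T(e,e)\geq 0$. Hence $\alpha=\inf\{T(u,u):g(u,u)=1\}$ is finite and $B=T-\alpha g$ is positive semidefinite. No larger number has this property, so $B$ is singular and $\alpha$ is an eigenvalue.

Let $v$ be a complex eigenvector with eigenvalue $\lambda\neq\alpha$. Then $B(v,\cdot)\neq0$, so $0<B(v,\bar v)=(\lambda-\alpha)g(v,\bar v)$, and $\lambda$ is real. If $\lambda>\alpha$, we may take $v$ real, and it is timelike. The form $T-\lambda g$ then annihilates $v$ and is positive on the spacelike space $v^\perp$. It is therefore positive semidefinite, against the maximality of $\alpha$.\N

\end{document}
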